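\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Liouville-type theorem]{A Liouville-type theorem for fully nonlinear superlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive ancient solutions of
$$u_t=F(D^2u)+u^p,\qquad x\in\R^N,\ t<0,$$
where $F$ is any uniformly elliptic, positively homogeneous operator with ellipticity constants $\lambda\le\Lambda$. If $p$ is below an explicit exponent larger than $1+4\lambda/(N\Lambda)$, then all such solutions are independent of $x$, and so there is no positive entire solution. No growth condition is imposed. For Pucci's operators, nonexistence was known up to a Fujita-type exponent. In large dimensions we asymptotically double the length of that range, and we determine the critical exponent up to an error $O(N^{-2})$. The proof is pointwise; it shares the Bochner formula with the technique of Gidas and Spruck, Bidaut-V\'eron, and Phan and Souplet, and it needs no energy. We also obtain a Liouville-type theorem in a half-space, universal singularity estimates, and the exact blow-up rate for the Cauchy problem.
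\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with positive solutions of the fully nonlinear equation
\begin{equation}\label{eq}
u_t=F(D^2u)+u^p,\qquad x\in\Omega,\quad t\in I,
\end{equation}
where $p>1$, $\Omega\subset\R^N$ is a domain and $I$ is an interval. For $0<\lambda\le\Lambda$, let $\mathcal A$ be the set of symmetric matrices whose eigenvalues lie in $[\lambda,\Lambda]$. Pucci's extremal operators are
$$\M^+(X)=\max_{A\in\mathcal A}\tr(AX),\qquad \M^-(X)=\min_{A\in\mathcal A}\tr(AX).$$
Our standing assumption is that, for all symmetric $X,Y$ and all $s\ge0$,
\begin{equation}\label{hypF}
\M^-(X-Y)\le F(X)-F(Y)\le\M^+(X-Y),\qquad F(sX)=sF(X).
\end{equation}
Solutions are classical, that is, of class $C^{2,1}$. If $F$ is convex or concave, this includes all continuous viscosity solutions.

Condition \eqref{hypF} covers the Bellman and Isaacs operators of stochastic control and differential games. It also covers Barenblatt's operator of filtration in an elasto-plastic medium, $F(X)=\min\{\tr X/(1+\gamma),\tr X/(1-\gamma)\}$ with $0<\gamma<1$.

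\smallskip
Our purpose is to prove Liouville-type theorems for \eqref{eq}. For the nonlinear heat equation, the nonexistence of entire solutions yields universal bounds and blow-up rates \cite{PQS}. The classification of ancient solutions gives more, namely that a solution behaves like the ODE $u'=u^p$ wherever it is large \cite{MZ98,MZ00}.

\smallskip
We first review the stationary problem $\M^\pm(D^2u)+u^p=0$. It is governed by the numbers
$$\tilde N_+=\frac\lambda\Lambda(N-1)+1,\qquad \tilde N_-=\frac\Lambda\lambda(N-1)+1.$$
Cutr\`\i\ and Leoni \cite{CL} proved that positive supersolutions in $\R^N$ exist exactly when $(\tilde N_\pm-2)p>\tilde N_\pm$; see \cite{AS} for general $F$. For $\lambda<\Lambda$ and $\tilde N_+>2$, Felmer and Quaas \cite{FQ} (see also \cite{MNP}) found exponents $p^*_\pm$ such that positive radial solutions in $\R^N$ exist if and only if $p\ge p_\pm^*$. They showed that
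\begin{equation}\label{FQ}
p_+^*<p_S(\tilde N_+),\qquad p_S(\tilde N_-)<p_-^*<p_S(N),
\end{equation}
where $p_S(m)=(m+2)/(m-2)$ for $m>2$, and $p_S(m)=\infty$ otherwise.

\smallskip
For the parabolic problem, the situation depends strongly on the presence of an energy.

\begin{itemize}
\item For $F(X)=\tr X$, Bidaut-V\'eron \cite{BV} excluded positive entire solutions for $p<N(N+2)/(N-1)^2$, by adapting the integral estimates of Gidas and Spruck \cite{GS}. Phan and Souplet \cite{PS} extended this to systems of Gross-Pitaevskii type with symmetric coupling. Quittner \cite{Q} reached the optimal range $p<p_S(N)$. Combined with the theorem of Merle and Zaag \cite{MZ98}, which builds on \cite{GK}, his result shows that positive ancient solutions are then independent of $x$. All these proofs use the gradient structure, as does the recent fractional counterpart \cite{GOX}.
\vskip 2pt
\item Still for the Laplacian, inequalities of Li-Yau type \cite{LY} were obtained for the equation with source in \cite{H,CCK,Lu1}. Lu \cite{Lu1} deduced Liouville theorems, also on manifolds, up to an exponent $1+4/N+O(N^{-2})$. Non-variational terms of lower order are studied in \cite{NZ,Li}.
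\vskip 2pt
\item For fully nonlinear $F$, Meneses and Quaas \cite{MQ1,MQ2} determined the Fujita exponent, below which there is no positive solution on $\R^N\times(0,\infty)$. It is expressed through the anomalous decay exponent of \cite{AT}. Gaussian supersolutions show that it is at most $1+2/\tilde N_-$ for $\M^-$, and at most $1+2\Lambda/(N\lambda)$ for $\M^+$. Apart from what follows by compactness for operators close to a linear one, we know of no Liouville theorem for \eqref{eq} beyond the Fujita range. We know of no classification of its ancient solutions for any $p$.
\end{itemize}

Our argument has a parallel in the key lemma of \cite{PS}. There the Bochner formula and the inequality $|D^2u|^2\ge(\Delta u)^2/N$ produce the two coercive terms $u^{2p}$ and $u^{-2}|\nabla u|^4$. These absorb all cut-off errors, and scaling then gives nonexistence. The terms containing $u_t$ are controlled by the energy identity. For \eqref{eq} there is no energy and no integration by parts, but the same two coercive terms survive at the maximum point of a suitable auxiliary function. As in \cite{LY,Lu1}, we include $u_t$ in that function. We then improve the resulting inequality by iteration until it becomes the ODE inequality $u_t\ge u^p$, and we show that this forces an ancient solution to be independent of $x$.

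\section{Liouville type results}

Set $\kappa=(p-1)^{-1/(p-1)}$ and
$$n=\frac{N\Lambda}{\lambda},\qquad n_+=\min_{1\le\omega\le\Lambda/\lambda}\Bigl(\omega+\frac{N-1}{\omega}\Bigr),$$
$$\bar p(n)=\Bigl(1+\frac4n\Bigr)\frac{n+4+\sqrt{n^2+16}}{2(n+2)}.$$
Thus $\bar p(n)>1+4/n$ and $\bar p(n)=1+4/n+4/n^2+O(n^{-3})$. We shall assume that
\begin{equation}\label{hypp}
\text{either (a) }\ p<\bar p(n),\qquad\text{or (b) }\ F=\M^+\ \text{ and }\ p<1+\frac4{n_+}.
\end{equation}
The main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{hypF} and \eqref{hypp}. Then every positive solution of \eqref{eq} in $\R^N\times(-\infty,0)$ is of the form
\begin{equation}\label{flat}
u(x,t)=\kappa\,(T-t)^{-1/(p-1)}\qquad\text{for some } T\ge0.
\end{equation}
In particular, \eqref{eq} has no positive solution in $\R^N\times\R$.
\end{theorem}

Let $p_c(F)$ be the infimum of those $p>1$ for which \eqref{eq} has a positive solution in $\R^N\times\R$.

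\begin{corollary}\label{cor}
For fixed $\Lambda/\lambda$, we have
$$p_c(\M^\pm)=1+\frac4{\tilde N_\pm}+O(N^{-2})\qquad\text{as } N\to\infty.$$
\end{corollary}

\begin{remark}
a) Range (a) strictly contains the Fujita range of $\M^-$ for all $N\ge2$ and all $\lambda,\Lambda$. If $(\Lambda/\lambda)^2\le N-1$, then $n_+=\tilde N_++\Lambda/\lambda-1$, and range (b) strictly contains the Fujita range of $\M^+$. For both operators the Fujita exponent is at most $1+2/\tilde N_\pm+O(N^{-2})$.

\smallskip
b) We do not determine $p_c(\M^\pm)$ exactly, and we do not know whether it equals $p^*_\pm$. The remaining gap is $O(N^{-2})$, which is also the order of the gap between the exponent of \cite{BV,PS} and $p_S(N)$. For the Laplacian, Theorem~\ref{th1} is contained in \cite{Q,MZ98}.

\smallskip
c) For the whole class \eqref{hypF}, the exponent $\bar p(n)$ is optimal up to $O(N^{-2})$ as well. Indeed, let $F(X)=\Lambda\tr X-(\Lambda-\lambda)\mu_{\max}(X)$, where $\mu_{\max}$ is the largest eigenvalue. If $\tilde N_->2$ and $U(r)=(1+r^2)^{1-\tilde N_-/2}$, then $U''\ge U'/r$, so that $F(D^2U)=\lambda(U''+(\tilde N_--1)U'/r)$. Hence a multiple of $U$ is a steady state for $p=p_S(\tilde N_-)$.
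\end{remark}

For the half-space $\R^N_+=\{x_1>0\}$ we need the additional hypothesis
\begin{equation}\label{hypinv}
F\text{ is convex or concave, and } F(OXO^{T})=F(X)\text{ for all orthogonal }O.
\end{equation}
It holds for $\M^\pm$.

\begin{theorem}\label{thhalf}
Assume \eqref{hypF}, \eqref{hypp} and \eqref{hypinv}. Then \eqref{eq} has no positive bounded solution in $\R^N_+\times\R$ which vanishes continuously on $\partial\R^N_+\times\R$.
\end{theorem}

Theorem~\ref{th1} follows from the next two results. The first is local. We write $Q_R(x_0,t_0)=B_R(x_0)\times(t_0-R^2,t_0]$ and $Q_R=Q_R(0,0)$.

\begin{theorem}\label{thloc}
Assume \eqref{hypF} and \eqref{hypp}, and let $0<\eps<1$. There is $C=C(N,\lambda,\Lambda,p,\eps)$ such that every positive solution of \eqref{eq} in $Q_R(x_0,t_0)$ satisfies
$$u_t\ge(1-\eps)u^p-CR^{-2}u\qquad\text{at }(x_0,t_0).$$
\end{theorem}

The second holds for all exponents. Its hypothesis is the inequality introduced by Friedman and McLeod \cite{FM}.

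\begin{theorem}\label{thFM}
Assume \eqref{hypF} and let $p>1$. Let $u$ be a positive solution of \eqref{eq} in $\R^N\times(-\infty,0)$ such that $u_t\ge\beta u^p$ for some $\beta>0$. Then $u$ is of the form \eqref{flat}.
\end{theorem}

Because of steady states, one cannot allow $\beta=0$ for all $p$.

\smallskip
Section 3 contains the applications. Theorems~\ref{th1}, \ref{thloc} and \ref{thFM} are proved in Section 4, and Theorem~\ref{thhalf} and Corollary~\ref{cor} in Section 5. The Appendix lists the standard facts (F1)--(F3) that we use, and constructs steady states for $\M^-$.

\section{Applications of Liouville-type results}

We begin with a universal singularity estimate, in which the constant of the final blow-up term is sharp. Put $d(x)=\dist(x,\partial\Omega)$, with $d=\infty$ if $\Omega=\R^N$.

\begin{proposition}\label{prop1}
Assume \eqref{hypF} and \eqref{hypp}, and let $\eps>0$. There is $C=C(N,\lambda,\Lambda,p,\eps)$ such that, for any domain $\Omega$, every positive solution of \eqref{eq} in $\Omega\times(0,T)$ satisfies
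\begin{equation}\label{univ}
u(x,t)\le(\kappa+\eps)(T-t)^{-\frac1{p-1}}+C\Bigl(t^{-\frac1{p-1}}+d(x)^{-\frac2{p-1}}\Bigr).
\end{equation}
If $\Omega=\R^N$ and $\limsup_{t\to T}\|u(t)\|_\infty=\infty$ with $T<\infty$, then
$$\lim_{t\to T}(T-t)^{1/(p-1)}\|u(t)\|_\infty=\kappa.$$
\end{proposition}

\begin{proof}
Fix $(x,t)$ and $\eta\in(0,1/2)$. Let $R=\min(\sqrt t,d(x))$ and $v(s)=u^{1-p}(x,s)$. By Theorem~\ref{thloc},
$$v'\le-(p-1)(1-\eta)+C_\eta R^{-2}v\qquad\text{on }[t,T).$$
If $C_\eta R^{-2}v(t)<(p-1)\eta$, then $v$ decreases and $v'\le-(p-1)(1-2\eta)$ on $[t,T)$. Since $v>0$, this gives $v(t)\ge(p-1)(1-2\eta)(T-t)$. Otherwise $u^{p-1}(x,t)\le CR^{-2}$. Taking $\eta$ small proves \eqref{univ}.

If $\Omega=\R^N$, then $u$ is bounded on compact subintervals of $(0,T)$. Comparison with the ODE shows that blow-up at time $T$ requires $\|u(t)\|_\infty\ge\kappa(T-t)^{-1/(p-1)}$ for all $t$.
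\end{proof}

The next result is a local, fully nonlinear version of the uniform ODE behavior found in \cite{MZ98,MZ00}. Here $|X|$ denotes the operator norm, so that $|F(X)|\le N\Lambda|X|$.

\begin{proposition}\label{prop2}
Assume \eqref{hypF} and \eqref{hypp}, with $F$ convex or concave. For each $\eps>0$ there is $C=C(N,F,p,\eps)$ such that every positive solution of \eqref{eq} in $\Omega\times(0,T)$ satisfies
$$|u_t-u^p|+|D^2u|\le\eps u^p+C\Bigl(t^{-\frac p{p-1}}+d(x)^{-\frac{2p}{p-1}}\Bigr).$$
\end{proposition}

\begin{proof}
By scaling, it suffices to show that $|D^2u(0,0)|\le\eps u^p(0,0)+C$ for positive solutions in $\overline{Q_1}$, where we may assume $\eps\le1/(N\Lambda)$. Suppose that this fails for $u_k$ with $C=k$.

Let $\delta(x,t)=1-|x|-|t|^{1/2}$ and $\gamma=(p-1)/(2p)$. Let $(x_k,t_k)$ maximize $\delta|D^2u_k|^{\gamma}$ on the compact set $\{|D^2u_k|\ge\eps u_k^p\}\subset\overline{Q_1}$. Put $r_k=|D^2u_k(x_k,t_k)|^{-\gamma}$ and $R_k=\delta(x_k,t_k)/(4r_k)$, so that $R_k\to\infty$. The functions
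$$v_k(x,t)=r_k^{2/(p-1)}u_k(x_k+r_kx,t_k+r_k^2t)$$
solve \eqref{eq} in $Q_{R_k}$ and satisfy
$$|D^2v_k(0,0)|=1,\qquad v_k(0,0)\le m:=\eps^{-1/p},\qquad |D^2v_k|\le\max(\eps v_k^p,2^{1/\gamma}).$$

Let $r\le1$ be the largest radius such that $v_k(\cdot,0)\le2m+1$ in $B_r$. In that ball,
$$v_k(x,0)\le v_k(x,0)+v_k(-x,0)\le2m+Cr^2.$$
Hence $r\ge r_0>0$ with $r_0$ independent of $k$. The equation gives $\partial_tv_k\ge-C$, so $v_k$ is bounded in $B_{r_0}\times[-1,0]$. By \eqref{univ}, it is also locally bounded in $\R^N\times(-\infty,0)$.

By (F3), a subsequence converges in $C^{2,1}$, locally in $\R^N\times(-\infty,0)$ and in $B_{r_0/2}\times[-1/2,0]$. The limit $v$ satisfies $0\le v\le C|t|^{-1/(p-1)}$. By (F1) and Theorem~\ref{th1}, it is independent of $x$. This contradicts $|D^2v(0,0)|=1$.
\end{proof}

Finally we consider the Dirichlet problem. The rescaling argument is that of \cite[Theorem 4.1]{PQS}.

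\begin{proposition}\label{prop3}
Assume \eqref{hypF}, \eqref{hypp} and \eqref{hypinv}, and let $\Omega$ be a bounded $C^2$ domain. There is $C=C(\Omega,F,p)$ such that every positive solution of \eqref{eq} in $\Omega\times(0,T)$ which vanishes continuously on $\partial\Omega\times(0,T)$ satisfies
$$\|u(t)\|_\infty\le C\Bigl(1+t^{-\frac1{p-1}}+(T-t)^{-\frac1{p-1}}\Bigr).$$
If $T=\infty$, the last term is absent.
\end{proposition}

\begin{proof}
It suffices to bound $\theta\|u(0)\|_\infty^{p-1}$ for solutions on $\overline\Omega\times[-\theta,\theta]$ with $\theta\le1$. Suppose that this quantity tends to infinity along a sequence $(u_k,\theta_k)$. Let $t_k$ maximize $(\theta_k-|t|)\|u_k(t)\|_\infty^{p-1}$, with maximum $D_k\to\infty$. Let $x_k$ be a maximum point of $u_k(\cdot,t_k)$, and put $r_k=u_k(x_k,t_k)^{-(p-1)/2}\to0$.

Define $v_k$ as in the previous proof. Then $v_k(0,0)=1$ and $v_k\le2^{1/(p-1)}$ for $|t|\le D_k/2$. The ratio $d(x_k)/r_k$ is bounded above by \eqref{univ}, and bounded below by the boundary estimate in (F1). By (F1) and (F3), after a rigid motion a subsequence converges to a positive bounded solution in $\R^N_+\times\R$ with zero boundary values. This contradicts Theorem~\ref{thhalf}.
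\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{thloc} and \ref{thFM}}

In the four lemmas below, $u$ is a positive solution of \eqref{eq} in $\overline{Q_1}$. We set
$$\ell=\log u,\qquad q=\nabla\ell,\qquad \rho=u^{p-1},\qquad Y=D^2\ell,\qquad X=Y+q\otimes q.$$
Since $X=D^2u/u$ and $F$ is homogeneous, the equation reads
\begin{equation}\label{eql}
\ell_t=F(X)+\rho.
\end{equation}
Given $\alpha>0$ and $0<\beta<1$, our auxiliary function is
$$Z=\alpha|q|^2+\beta\rho-\ell_t.$$
For $A\in\mathcal A$ we write
$$a=\langle Aq,q\rangle\ge\lambda|q|^2,\qquad \LL\psi=\psi_t-\tr(AD^2\psi)-2\langle Aq,\nabla\psi\rangle.$$
At a point where $\tr(AX)=F(X)$, we have $\LL u=u(\rho-2a)$. Hence, for any $C^2$ function $H$,
\begin{equation}\label{chain}
\LL H(u)=uH'(u)(\rho-2a)-u^2H''(u)\,a.
\end{equation}
In particular $\LL\rho=(p-1)\rho(\rho-pa)$.

\smallskip
The first lemma is the Bochner formula for $Z$. Since $F$ is only Lipschitz and $Z$ only continuous, it is stated in terms of test functions.

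\begin{lemma}\label{lem1}
Let $P_0=(x_0,t_0)\in Q_1$ and let $\psi$ be $C^{2,1}$ near $P_0$. Assume that $Z-\psi$ has a local maximum at $P_0$ relative to $\{t\le t_0\}$. Then there is $A\in\mathcal A$ such that, at $P_0$, we have $\tr(AX)=F(X)$ and
\begin{equation}\label{bochner}
\LL\psi+2\alpha\tr(AY^2)\le(p-1)\rho\,\bigl(Z+\alpha|q|^2-\beta pa\bigr).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} {\it Linearization of $F$.} We claim that for any symmetric $X_1,X_2$ there is $A\in\mathcal A$ with
\begin{equation}\label{lin}
\begin{gathered}
F(X_1)-F(X_2)=\tr\bigl(A(X_1-X_2)\bigr),\\
|\tr(AX_1)-F(X_1)|\le C|X_1-X_2|.
\end{gathered}
\end{equation}
By \eqref{hypF}, for almost every $E$ we have $DF(E)\in\mathcal A$ and $\tr(DF(E)E)=F(E)$. So the mollification $F_\eta$ of $F$ at scale $\eta$ satisfies $DF_\eta(E)\in\mathcal A$ and $\tr(DF_\eta(E)E)=F(E)+O(\eta)$ for all $E$. Any limit point, as $\eta\to0$, of $\int_0^1DF_\eta(X_2+s(X_1-X_2))\,ds$ satisfies \eqref{lin}.

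\smallskip
{\bf Step 2.} {\it Reduction to a directional derivative.} Let $q_0,Y_0$ be the values of $q,Y$ at $P_0$. Put $V=2\alpha q_0$ and $v=\ell_t-V\cdot\nabla\ell$. Then
\begin{equation}\label{Zv}
Z=-v+\beta\rho-\alpha|q_0|^2+\alpha|q-q_0|^2.
\end{equation}
Let $e$ be the difference between $\ell$ and its parabolic Taylor polynomial of order two at $P_0$. On $Q_r(P_0)$ we have $e=o(r^2)$ and $D^2e=o(1)$, hence $\nabla e=o(r)$ by interpolation. Therefore
$$|q-q_0|^2=|Y_0(x-x_0)|^2+o(|x-x_0|^2+t_0-t),\qquad t\le t_0.$$
For $\delta>0$, set
$$\chi=\beta\rho-\psi+\alpha|Y_0(x-x_0)|^2-\delta(|x-x_0|^2+t_0-t).$$
By \eqref{Zv}, the function $v-\chi$ has a strict local minimum at $P_0$ relative to $\{t\le t_0\}$.

\smallskip
{\bf Step 3.} {\it Difference quotients.} As $h\to0^+$, the functions
$$v_h(x,t)=h^{-1}\bigl(\ell(x,t)-\ell(x+hV,t-h)\bigr)$$
converge to $v$ uniformly near $P_0$. So $v_h-\chi$ has a local minimum, relative to $\{t\le t_0\}$, at a point $P_h\to P_0$. At this point,
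$$\partial_tv_h\le\chi_t,\qquad\nabla v_h=\nabla\chi,\qquad D^2v_h\ge D^2\chi.$$
Denote by a prime the values at $P_h+h(V,-1)$, and let $A_h$ be given by \eqref{lin} for the pair $X,X'$. Subtracting \eqref{eql} at the two points, we get at $P_h$
$$\partial_tv_h=\tr(A_hD^2v_h)+\langle A_h(q+q'),\nabla v_h\rangle+\frac{\rho-\rho'}h.$$
Along a subsequence, $A_h\to A\in\mathcal A$. By \eqref{lin}, $\tr(AX)=F(X)$ at $P_0$. In the limit we obtain $\LL\chi\ge(p-1)\rho v$ at $P_0$, that is,
$$\LL\psi+2\alpha\tr(AY^2)\le\beta\LL\rho-(p-1)\rho\,(\ell_t-2\alpha|q|^2)+C\delta.$$
Inserting the value of $\LL\rho$ from \eqref{chain}, and letting $\delta\to0$ along a sequence on which $A$ converges, we get \eqref{bochner}.
\end{proof}

We now localize, using the weight $(1+u)^j$. It plays the role of the power weights of \cite{GS}; shifted weights were used for elliptic gradient estimates in \cite{Lu2}. For $0\le j<1$, set
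$$\psi_0=\frac1{1+t}+\frac1{(1-|x|^2)^2},\qquad M=\sup_{Q_1}\frac{Z}{\psi_0\,(1+u)^j},\qquad g=\frac u{1+u}.$$
Since $\psi_0(0,0)=2$, we have
\begin{equation}\label{center}
\ell_t\ge\beta\rho-2M(1+u)^j\qquad\text{at }(0,0).
\end{equation}

\begin{lemma}\label{lem2}
If $M\ge1$, then there are a point of $Q_1$ and a matrix $A\in\mathcal A$ for which $Z\ge M$ and
\begin{equation}\label{loc}
\begin{aligned}
2\alpha\tr(AY^2)\le{}&(p-1)\rho\,(Z+\alpha|q|^2-\beta pa)-jg\rho Z+j(j+1)aZ\\
&+C(N,\Lambda)M^{-1/2}Z(Z+|q|^2).
\end{aligned}
\end{equation}
If moreover $\alpha=\lambda\sigma$ with $0<\sigma<1$, then at the same point
\begin{equation}\label{CS}
2\alpha\tr(AY^2)\ge\frac{2\sigma}nS^2,\qquad S:=Z+(1-\beta)\rho+(1-\sigma)a.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi_0$ tends to infinity at the parabolic boundary of $Q_1$, so the supremum $M$ is attained. We apply Lemma~\ref{lem1} at a maximum point, with $\psi=M\psi_0G$ and $G=(1+u)^j$. There $Z=\psi\ge M\psi_0\ge M$.

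We have $|\partial_t\psi_0|+|D^2\psi_0|\le C\psi_0^2$, $|\nabla\psi_0|\le C\psi_0^{3/2}$ and $|\nabla G|\le G|q|$. Hence
$$\LL\psi\ge Z\,\frac{\LL G}G-CZ\bigl(\psi_0+|q|\psi_0^{1/2}\bigr)\ge Z\,\frac{\LL G}G-CM^{-1/2}Z(Z+|q|^2).$$
By \eqref{chain} and $0<g<1$,
$$\frac{\LL G}G=jg\rho-j\bigl(2g+(j-1)g^2\bigr)a\ge jg\rho-j(j+1)a.$$
This proves \eqref{loc}.

Next, $\tr(AX)=F(X)$ and \eqref{eql} give
$$-\tr(AY)=a+\rho-\ell_t=Z+(1-\beta)\rho+a-\alpha|q|^2\ge S>0.$$
By the Cauchy-Schwarz inequality, $(\tr AY)^2\le\tr A\cdot\tr(AY^2)\le N\Lambda\tr(AY^2)$. This yields \eqref{CS}.
\end{proof}

Note that $u^2S^2$ dominates a multiple of $u^{2p}+u^{-2}|\nabla u|^4$, the two coercive terms of \cite{PS}. The restriction on $p$ is used only in the next lemma.

\begin{lemma}\label{lem3}
Assume \eqref{hypp}. There are $\beta_0\in(0,1)$ and $C>0$, depending only on $N,\lambda,\Lambda,p$, such that $\ell_t\ge\beta_0\rho-C$ at $(0,0)$.
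\end{lemma}

\begin{proof}
We shall bound $M$ for suitable $\alpha,\beta$ and $j<p-1$. The lemma then follows from \eqref{center} with $\beta_0=\beta/2$. We may assume $M\ge1$, and we work at the point given by Lemma~\ref{lem2}.

\smallskip
{\bf Step 1.} {\it Choice of parameters in case} (a). Let
$$\sigma=\frac{n+4}{2(n+2)}\in\Bigl(\frac12,1\Bigr),\qquad\alpha=\lambda\sigma,\qquad\beta=\frac\sigma p.$$
We claim that there is $k$ with $1<k<\min(p,2\sigma)$ and
\begin{equation}\label{gamma}
\gamma:=\max\Bigl\{\frac{k(k-1)}{1-\sigma},\ \frac{p-k}{1-\beta}\Bigr\}<\frac{8\sigma}n.
\end{equation}
The first quotient equals $8\sigma/n$ for $k=2\sigma$, so it is smaller for $1<k<2\sigma$. If $p\le2\sigma$, it suffices to take $k$ close to $p$. If $p>2\sigma$, put $z=p/(2\sigma)>1$. For $k=2\sigma$, the second quotient is less than $8\sigma/n$ exactly when
$$nz^2-(n+4)z+2<0.$$
This holds for $1\le z<(n+4+\sqrt{n^2+16})/(2n)$, that is, for $p<\bar p(n)$. We then take $k$ close to $2\sigma$. In both cases we set $j=k-1\in(0,1)$.

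\smallskip
{\bf Step 2.} {\it Estimate in case} (a). We have $\alpha|q|^2-\beta pa\le0$ and $Z(Z+|q|^2)\le CS^2$. So \eqref{loc} and \eqref{CS} give
$$\frac{2\sigma}nS^2\le Z\bigl[(p-k)\rho+k(k-1)a\bigr]+j(1-g)\rho Z+CM^{-1/2}S^2.$$
The first term on the right is at most $\gamma Z(S-Z)\le\gamma S^2/4$. For any $\eta>0$, we have
$$(1-g)\rho=\frac{u^{p-1}}{1+u}\le\eta\rho+C_\eta.$$
Since $S\ge Z\ge M$, it follows that
$$\frac{2\sigma}n-\frac\gamma4\le C\eta+C_\eta M^{-1}+CM^{-1/2}.$$
The left-hand side is positive by \eqref{gamma}. Choosing $\eta$ small, we get $M\le C$.

\smallskip
{\bf Step 3.} {\it Case} (b). Let $\omega$ attain the minimum in the definition of $n_+$, and put $\theta=\omega\lambda\in[\lambda,\Lambda]$. Take $\alpha=\theta/2$, $j=0$, and $\beta$ so small that $p-1<4(1-\beta)/n_+$. Let $e$ be a unit vector with $q=|q|e$, and let $B=\lambda I+(\theta-\lambda)e\otimes e\in\mathcal A$. Then
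$$-\tr(BY)=\theta|q|^2-\tr(BX)\ge\theta|q|^2-\M^+(X)=Z+\alpha|q|^2+(1-\beta)\rho=:S_+.$$
Therefore
$$2\alpha\tr(AY^2)\ge\theta\lambda\tr(Y^2)\ge\frac{\theta\lambda\,S_+^2}{(N-1)\lambda^2+\theta^2}=\frac{S_+^2}{n_+}.$$
On the other hand, $\rho(Z+\alpha|q|^2)\le S_+^2/(4(1-\beta))$. Thus \eqref{loc} yields
$$\frac1{n_+}-\frac{p-1}{4(1-\beta)}\le CM^{-1/2},$$
and again $M\le C$.
\end{proof}

Once the coefficient of $\rho$ is positive, it can be brought arbitrarily close to~$1$.

\begin{lemma}\label{lem4}
Let $p>1$ be arbitrary, and let $\beta_0,\eps\in(0,1)$ and $K\ge0$. If $\ell_t\ge\beta_0\rho-K$ in $\overline{Q_1}$, then
$$\ell_t\ge(1-\eps)\rho-C(1+K)\qquad\text{at }(0,0),$$
with $C=C(N,\lambda,\Lambda,p,\beta_0,\eps)$.
\end{lemma}

\begin{proof}
Put $\sigma=\beta_0/2$ and $\delta=\sigma\eps^2/(n(p-1))$. Let $\beta_0\le\beta_1<\beta\le1-\eps$ with $\beta-\beta_1\le\delta$, and suppose that $\ell_t\ge\beta_1\rho-K$ in $\overline{Q_1}$. We use Lemma~\ref{lem2} with this $\beta$, with $\alpha=\lambda\sigma$ and with $j=0$.

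By assumption, $Z\le\sigma a+\delta\rho+K$. Since $2\sigma\le\beta p$, we get
$$Z+\alpha|q|^2-\beta pa\le\delta\rho+K.$$
If $M\ge1$, then $\rho\le S/\eps$ at the point of Lemma~\ref{lem2}, and \eqref{loc}, \eqref{CS} give
$$\frac{2\sigma}nS^2\le\frac\sigma nS^2+CKS+CM^{-1/2}S^2.$$
Since $S\ge M$, this implies $M\le C(1+K)$. By \eqref{center}, $\ell_t\ge\beta\rho-C(1+K)$ at $(0,0)$.

Equation \eqref{eq} is invariant under translations and under the scaling $u\mapsto r^{2/(p-1)}u(rx,r^2t)$, which multiplies $\ell_t$ and $\rho$ by $r^2$. Hence, if $\ell_t\ge\beta_1\rho-K$ in $\overline{Q_r}$, then $\ell_t\ge\beta\rho-C(K+r^{-2})$ in $\overline{Q_{r/2}}$. At most $1+1/\delta$ such steps lead from $\beta_0$ to $1-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thloc}]
After translation and scaling, we may assume that $(x_0,t_0)=(0,0)$ and $R=3$. Lemma~\ref{lem3}, applied at each point of $\overline{Q_1}$, gives $\ell_t\ge\beta_0\rho-C$ in $\overline{Q_1}$. We conclude by Lemma~\ref{lem4}.
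\end{proof}

\begin{proof}[Proof of Theorem~\ref{thFM}]
{\bf Step 1.} {\it The ODE inequality.} We may assume $\beta<1$. Lemma~\ref{lem4}, with $K=0$ and after scaling, gives $\ell_t\ge(1-\eps)\rho-CR^{-2}$ at every point and for all $R,\eps>0$. Hence $u_t\ge u^p$.

Set
$$v=\frac{u^{1-p}}{p-1},\qquad \tau=v+t.$$
Then $v_t\le-1$, so $\tau$ is nonincreasing in $t$. Since $v>0$ for all $t<0$, we have $\tau\ge0$, that is, $v\ge|t|$.

\smallskip
{\bf Step 2.} {\it The infimum of $\tau$ does not depend on time.} By (F1) we can write $F(D^2u)=Lu$, where $L=\tr(\mathbf aD^2\,\cdot\,)$ with $\mathbf a(x,t)\in\mathcal A$ measurable. Then
$$\tau_t-L\tau=-\frac p{p-1}\,\frac{\langle\mathbf a\nabla\tau,\nabla\tau\rangle}v.$$
Fix $t_0<0$ and let $K=p/((p-1)|t_0|)$. Since $v\ge|t_0|$ for $t\le t_0$, we get
\begin{equation}\label{sub}
(\partial_t-L)e^{-K\tau}\le0\qquad\text{in }\R^N\times(-\infty,t_0].
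\end{equation}
The function $e^{-K\tau}$ is bounded, so the maximum principle shows that $\inf_x\tau(x,t)$ is nondecreasing for $t\le t_0$. It is also nonincreasing, and $t_0$ is arbitrary. So there is $T\ge0$ with
\begin{equation}\label{inf}
\inf_{x\in\R^N}\tau(x,t)=T\qquad\text{for all }t<0.
\end{equation}
It remains to show that $\tau\equiv T$.

\smallskip
{\bf Step 3.} {\it Spreading in the distant past.} Suppose, after a translation in $x$, that $\tau(0,t_0)>T$ for some $t_0<0$. Below, $c_1,c_2,\dots$ are positive constants independent of $R$, and $R$ is so large that $T-R^2<t_0$. Let $\bar u=\kappa(T-t)^{-1/(p-1)}$ and
$$\phi=1-\frac u{\bar u}=1-\Bigl(1+\frac{\tau-T}{T-t}\Bigr)^{-1/(p-1)}\in[0,1).$$
We compute
$$\phi_t-L\phi=\bar u^{p-1}\bigl[(1-\phi)-(1-\phi)^p\bigr]=c(x,t)\phi,\qquad 0\le c\le\frac p{(p-1)(T-t)}.$$
By the monotonicity of $\tau$, we have $\tau(0,T-3R^2)\ge\tau(0,t_0)>T$. Hence $\phi(0,T-3R^2)\ge c_1R^{-2}$. The Harnack inequality (F2) then gives $\phi\ge c_2R^{-2}$ on $B_R\times\{t_R\}$, where $t_R=T-2R^2$. Since $\phi\le(\tau-T)/((p-1)(T-t))$, we deduce
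\begin{equation}\label{past}
\tau-T\ge c_3\qquad\text{on }B_R\times\{t_R\}.
\end{equation}

\smallskip
{\bf Step 4.} {\it Conclusion.} By \eqref{sub} and \eqref{past}, the function $\Psi=1-e^{-K(\tau-T)}\ge0$ satisfies $\Psi_t\ge L\Psi$ for $t\le t_0$, and $\Psi\ge c_4$ on $B_R\times\{t_R\}$. Choose $\mu=\mu(N,\lambda,\Lambda)$ such that
$$8\lambda s-4N\Lambda(1-s)+\mu(1-s)^2\ge0\qquad\text{for }0\le s\le1.$$
Then
$$\zeta=c_4\Bigl(1-\frac{|x|^2}{R^2}\Bigr)^2e^{-\mu(t-t_R)/R^2}$$
satisfies $\zeta_t\le L\zeta$ in $B_R\times(t_R,t_0]$ and vanishes on $\partial B_R$. Thus $\Psi\ge\zeta$ there. Since $t_0-t_R\le2R^2$, we obtain $\Psi(\cdot,t_0)\ge c_5$ in $B_{R/2}$. Letting $R\to\infty$ contradicts \eqref{inf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Letting $R\to\infty$ in Theorem~\ref{thloc}, with $\eps=1/2$, we get $u_t\ge u^p/2$. So Theorem~\ref{thFM} applies. The last assertion follows because the functions \eqref{flat} blow up in finite time.
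\end{proof}

\section{Proof of Theorem~\ref{thhalf} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thhalf}]
We follow the moving plane scheme of \cite{PQS,PS}. Suppose that $u$ is such a solution. For $\mu>0$, let $\Sigma_\mu=\{0<x_1<\mu\}\times\R$ and
$$z_\mu(x,t)=u(2\mu-x_1,x',t)-u(x,t).$$
By \eqref{hypinv} and (F1), $z_\mu$ solves in $\Sigma_\mu$ a linear equation $z_t=Lz+cz$ with bounded coefficients. Moreover $0\le c\le pu^{p-1}$ where $z_\mu<0$, and $z_\mu\ge0$ on $\partial\Sigma_\mu$.

\smallskip
{\bf Step 1.} {\it A maximum principle.} Let $\gamma=\lambda/(2\mu^2)$. We claim that
\begin{equation}\label{MP}
pu^{p-1}\le\gamma\ \text{ on }\{z_\mu<0\}\quad\Longrightarrow\quad z_\mu\ge0\ \text{ in }\Sigma_\mu.
\end{equation}
Indeed, $h=e^{-\gamma(t-t_0)}\cos(x_1/\mu)$ satisfies $h_t-Lh\ge\gamma h$. Comparison on the set $\{z_\mu<0\}$ gives $-z_\mu\le\|u\|_\infty h/\cos1$ for $t\ge t_0$. We then let $t_0\to-\infty$.

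\smallskip
{\bf Step 2.} {\it Monotonicity.} By \eqref{MP}, the number
$$\mu_0=\sup\{\mu:\ z_\nu\ge0\text{ in }\Sigma_\nu\text{ for all }\nu\le\mu\}$$
is positive. Assume that it is finite. By \eqref{MP} again, there are $\mu_k\to\mu_0$ and points $(x^k,t_k)\in\Sigma_{\mu_k}$ at which $z_{\mu_k}<0$ and $pu^{p-1}>\lambda/(2\mu_k^2)$.

We translate these points to $(x_1^k,0,0)$. By (F1) and (F3), along a subsequence $x_1^k\to\xi\in(0,\mu_0]$, and the translates of $u$ converge in $C^{2,1}_{loc}$ to a positive bounded solution $\tilde u$ with zero boundary values. The corresponding function $\tilde z_{\mu_0}$ is nonnegative, and it is positive on $\{x_1=0\}$. By the strong maximum principle and Hopf's lemma, $\tilde z_{\mu_0}>0$ in $\Sigma_{\mu_0}$, and $\partial_{x_1}\tilde u>0$ on $\{x_1=\mu_0\}$.

Since $\tilde z_{\mu_0}(\xi,0,0)\le0$, we must have $\xi=\mu_0$. But then $z_{\mu_k}(x^k,t_k)<0$ and the mean value theorem give $\partial_{x_1}\tilde u(\mu_0,0,0)\le0$, a contradiction. So $\mu_0=\infty$, and $u$ is nondecreasing in $x_1$.

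\smallskip
{\bf Step 3.} {\it Conclusion.} Proposition~\ref{prop1}, applied on arbitrarily long time intervals, gives $u\le Cx_1^{-2/(p-1)}$. Together with Step 2, this contradicts $u>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For large $N$, we have $n-\tilde N_-=n_+-\tilde N_+=\Lambda/\lambda-1$. So Theorem~\ref{th1} gives $p_c(\M^\pm)\ge1+4/\tilde N_\pm-O(N^{-2})$.

Steady states are entire solutions. For $\M^+$, they exist at some $p\le p_S(\tilde N_+)$, by \eqref{FQ} if $\lambda<\Lambda$ and explicitly if $\lambda=\Lambda$. For $\M^-$, the bounds \eqref{FQ} are not sufficient, and we use Proposition~\ref{steady} below. There $c=\nu+2+O(N^{-1})$, so that $(c+2)/\nu=1+4/\tilde N_-+O(N^{-2})$.
\end{proof}

\section{Appendix}

We have used the following standard facts; see \cite{K,KS,W}.

\smallskip
(F1) If $u,v\in C^{2,1}$, then $F(D^2u)-F(D^2v)=\tr(\mathbf aD^2(u-v))$ for some measurable $\mathbf a(x,t)\in\mathcal A$. Hence the comparison principle for bounded functions, the strong maximum principle and Hopf's lemma apply to differences of solutions. In particular, consider a nonnegative solution in $\R^N$, or in $\R^N_+$ with zero boundary values, which is bounded on compact time intervals. Such a solution is either positive or identically zero. Also, a bounded solution which vanishes on the lateral boundary satisfies $u\le C\,d(x)$ away from the initial time, by the usual exterior sphere barrier. Here $C$ depends only on the bound for $u$, the radius of the spheres, the distance to the initial time, and $N,\lambda,\Lambda,p$.

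\smallskip
(F2) (Krylov-Safonov.) Let $\phi\ge0$ be a $C^{2,1}$ solution of $\phi_t=\tr(\mathbf aD^2\phi)+c\phi$ in $B_{2R}\times(-4R^2,-R^2)$, where $\mathbf a(x,t)\in\mathcal A$ and $|c|\le c_0R^{-2}$. Then
$$\phi(0,-3R^2)\le C(N,\lambda,\Lambda,c_0)\inf_{B_R}\phi(\cdot,-2R^2).$$

\smallskip
(F3) (Evans-Krylov.) If $F$ is convex or concave, then a uniformly bounded family of nonnegative solutions of \eqref{eq} in $Q_1$ is bounded in $C^{2+\gamma,1+\gamma/2}(\overline{Q_{1/2}})$ for some $\gamma\in(0,1)$.

\smallskip
Finally we construct steady states for $\M^-$, using phase plane variables as in \cite{MNP}.

\begin{proposition}\label{steady}
Let $N\ge5$ and
$$\nu=\tilde N_--2,\qquad b=\frac N{N-2},\qquad c=\frac{\nu(\nu+1)}{\nu-b}.$$
If $p\ge(c+2)/\nu$, then $\M^-(D^2U)+U^p=0$ has a positive radial solution in $\R^N$.
\end{proposition}

\begin{proof}
Near $r=0$, let $U$ be the radial solution of $\Lambda\Delta U+U^p=0$ with $U(0)=1$. It is concave there, so it solves our equation. We continue it as a solution of our equation as long as $U>0>U'$. Put
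$$s=\log r,\qquad\xi=-\frac{rU'}U,\qquad J=\frac{rU''}{U'},\qquad y=-\frac{rU^p}{U'}>0.$$
The equation says that $y=\Lambda(J+N-1)$ if $J\ge0$, and $y=\lambda(J+\nu+1)$ if $J\le0$. With a dot denoting $d/ds$, we have
$$\dot\xi=\xi(1+\xi+J),\qquad\dot y=y(1-p\xi-J).$$

Let $\mathcal R$ be the open quadrilateral in the $(\xi,J)$-plane with vertices $(0,1)$, $(b,0)$, $(\nu,-\nu-1)$ and $(0,-\nu-1)$. As $r\to0$, we have $\xi\to0$ and $J=1-\frac{Np}{N+2}\xi+o(\xi)$. Since $bNp>N+2$, the trajectory starts in $\mathcal R$. Since $\xi>0$ and $y>0$, it can leave $\mathcal R$ only through one of the two slanted edges.

On the edge $\xi+bJ=b$, $0\le J<1$, we compute
$$\dot\xi+b\dot J=\xi\bigl[1+\xi+J-(J+N-1)(pb-1)\bigr]<0,$$
because $1+\xi+J\le1+b=(N-1)(b-1)$. At the vertex $(b,0)$ this is the derivative from the side $J>0$. This is the side from which a trajectory arrives, since $\dot y<0$ there.

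On the other edge we put $W=J+\nu+1>0$, so that $\xi/\nu+W/c=1$. Then
$$\frac{\dot\xi}\nu+\frac{\dot W}c=\frac Wc\Bigl[\nu+2-c+\xi\Bigl(\frac{2c}\nu-1-p\Bigr)\Bigr].$$
The bracket is affine in $\xi$. It is negative at $\xi=0$, since $c>\nu+2$, and it equals $c+2-p\nu\le0$ at $\xi=\nu$. So it is negative for $\xi<\nu$.

Thus the trajectory stays in $\mathcal R$. Since $\xi$ and $J$ are bounded, neither $U$ nor $U'$ can vanish at a finite positive radius, and $U$ is a positive solution in $\R^N$.
\end{proof}

\end{document}
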